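# Short proofs of the universal rate loss and the S-transform formula for MIMO channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Çakmak, Müller and Fleury showed that the worst-case loss of mutual information caused by removing receive antennas does not depend on the singular values of the channel. For Haar singular vectors they found its mean, a double harmonic sum, and its almost sure limit, a binary entropy. We derive all of this from Cramer's rule, a random rotation and one change of variables. We also prove their S-transform formulas for the mutual information and the multiplexing rate, by reading both as truncated means of one random variable. The proofs use no results from random matrix theory or free probability.

## 1. Statements

The headline result of [1], announced in its abstract, is the universal rate loss (Remark 1, Theorem 2 and Corollary 1 there). It is Theorem A below. Its proof in [1] relies on the other central result, Theorem 1 of [1], which is Theorem B below. We prove both in full, independently of each other.

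Logarithms are natural, and $h(x)=-x\log x-(1-x)\log(1-x)$, with $h(0)=h(1)=0$. The letter $\xi$ with subscripts denotes independent exponential variables of mean 1.

### The rate loss

Let $1\le T\le m\le R$, and let $H$ be a complex matrix with $R$ rows and rank $T$. Write $H_r$ for its first $r$ rows. With $r$ receive antennas and signal-to-noise ratio $\gamma>0$, the mutual information is
$$
I_r(\gamma)=\log\det(1+\gamma H_r^*H_r)=\log\det(1+\gamma H_rH_r^*).
$$
The *rate loss* from keeping only $m$ antennas is
$$
L=\sup_{\gamma>0}\,\bigl(I_R(\gamma)-I_m(\gamma)\bigr).
$$

**Theorem A.**

**(a)** The difference $I_R(\gamma)-I_m(\gamma)$ is nondecreasing in $\gamma$, and its limit $L$ depends only on the column space of $H$. It is finite exactly when $H_m$ has rank $T$. If the columns of $Q$ are an orthonormal basis of the column space, for example the first $T$ left singular vectors, then
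$$
L=-\log\det(Q_m^*Q_m).
$$

**(b)** Let $H$ be random, and let the law of its column space be unitarily invariant. Then $H_m$ has rank $T$ almost surely, and
$$
L\overset{d}{=}\sum_{r=m+1}^{R}\sum_{t=1}^{T}\frac{\xi_{r,t}}{r-t}.
\qquad\text{In particular,}\qquad
\mathbb E L=\sum_{r=m+1}^{R}\sum_{t=1}^{T}\frac1{r-t}.
$$

**(c)** Under the same hypothesis,
$$
\mathbb E\left[\left(L-\log\frac{\binom RT}{\binom mT}\right)^{2}\right]\le(2+\log R)^2. \tag{1}
$$
Along any sequence of such matrices on one probability space, with $R$ strictly increasing, $T/R\to\phi$ and $m/R\to\beta>0$,
$$
L/R\longrightarrow h(\phi)-\beta\,h(\phi/\beta)\qquad\text{almost surely.}
$$

In [1], $H$ is $R\times T$, $m=\beta R$, and the loss is normalized as $\chi_H^T(R,\beta R)=L/(T\log2)$.

The hypothesis of (b) holds whenever the matrix of left singular vectors is Haar distributed. This is the assumption in the abstract and the proofs of [1]. It also holds whenever $HH^*$ is unitarily invariant. Corollary 1 of [1] prints $H^*H$ here, which is a slip: the constant matrix $H=\binom{1_T}{0}$ has $H^*H=1_T$ and zero loss.

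### The S-transform formulas

Let $\mu$ be a probability measure on $[0,\infty)$ with $\alpha=\mu((0,\infty))>0$. Its S-transform is defined by
$$
\Psi(z)=\int\frac{zx}{1-zx}\,d\mu(x)\quad(z<0),\qquad
S(z)=\frac{z+1}{z}\,\Psi^{-1}(z)\quad(-\alpha<z<0).
$$
Fix $\gamma>0$ and put
$$
\eta=\int\frac{d\mu(x)}{1+\gamma x},\qquad
f(p)=h(p)-\int_0^p\log S(-z)\,dz\quad(0\le p\le\alpha).
$$

**Theorem B.** Each of the following identities holds whenever its left side converges absolutely:
$$
\int\log(1+\gamma x)\,d\mu(x)=f(1-\eta)+(1-\eta)\log\gamma, \tag{2}
$$
$$
\int_{x>0}\log(\gamma x)\,d\mu(x)=f(\alpha)+\alpha\log\gamma. \tag{3}
$$

When $\mu$ is the empirical eigenvalue distribution of $H^*H$, the left sides are the normalized mutual information and multiplexing rate, and this is Theorem 1 of [1]. The case of general $\mu$ is the extension stated after that theorem.

## 2. Previous proofs and what is new

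**Theorem A.** The mean high-SNR loss for Gaussian channels goes back to Lozano, Tulino and Verdú [2]. The proof of the general result in [1] has four parts.

1. Monotonicity comes from differentiating in $\gamma$ and applying a rank-one inversion formula.
2. The singular values are cancelled by a singular value decomposition.
3. The law of the remaining determinant is quoted from Rouault [3, Proposition 2.4], who uses the Jacobi eigenvalue density, Selberg's integral and Mellin transforms. Digamma identities then give the mean.
4. The almost sure limit is also quoted from [3], and is evaluated using Theorem B and asymptotic freeness.

The shortest route I know from the existing literature improves on parts 3 and 4. It factors the determinant by Gram–Schmidt. One can do this after passing to a Gaussian matrix, as in Bartlett [5] and Goodman [6], or directly for a Haar block, as in Dong [7, Lemma 2.4 and §3.2]. The factors are independent gamma or beta variables, and their logarithmic moments are estimated with the digamma and trigamma functions. This route still has three separate matrix arguments: monotonicity, cancellation and factorization.

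Here the single identity (4) does all three jobs, because it is applied at finite $\gamma$ and to $H_rH_r^*$ rather than $H_r^*H_r$. The only distribution we then compute is that of one uniform point in a ball.

| Task | Shortest earlier route | This paper |
|---|---|---|
| Monotonicity in $\gamma$ | derivative and comparison of matrix inverses | identity (4) |
| Singular values drop out | matrix factorization | identity (4) |
| Product formula | Gram–Schmidt | identity (4) |
| Independence of the factors | conditional laws of Haar columns, or a Gaussian model | one rotation |
| Mean and variance | beta or gamma laws, digamma and trigamma | exponential variables |

The proof also gives the finite-size bound (1), which traces the binary entropy to a binomial coefficient. It covers rank-deficient channels without change.

**Theorem B.** In [1], (2) is derived from an integral identity of Haagerup and Möller [4] for $\Psi'$ and from the scaling rule for $S$. Formula (3) has a separate proof. That proof uses the logarithmic moment theorem [4, Proposition 1], a formula for $S$ after deleting the atom at zero, and an entropy lemma.

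We replace these ingredients by one observation: $zS(-z)/(1-z)$ is the quantile function of an explicit random variable $Y$. Both formulas become cases of the single identity (7), and the atom at zero needs no separate argument.

**Credit for ideas.** Factoring a ratio of Gaussian Gram determinants one row at a time is classical for Wilks' statistic [8, §3.7]. So is writing its logarithm as a sum of exponential variables; see [9]. Recursion along the subgroups $U(r)$ is used for another determinant in [10]. The lemma below is a form of Rényi's representation of order statistics [11]. The function $\Psi'(-s)$ with which [4] computes is the density of our $Y$. What is new here is the two proofs, not these classical distributional facts.

## 3. Proof of Theorem A

Identify $\mathbb C^r$ with the span of $e_1,\dots,e_r$ in $\mathbb C^R$, and write $P_V$ for the orthogonal projection onto $V$. Let $K=\ker H^*$, the orthogonal complement of the column space. Put
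$$
K_r=K\cap\mathbb C^r=\ker H_r^*,\qquad b_r=b_r(K)=\|P_{K_r}e_r\|^2 .
$$

### Part (a)

The matrix $1+\gamma H_{r-1}H_{r-1}^*$ is obtained from $1+\gamma H_rH_r^*$ by deleting the last row and column. Let $v_1,\dots,v_r$ be orthonormal eigenvectors of $H_rH_r^*$, with eigenvalues $\lambda_i\ge0$. Cramer's rule gives
$$
e^{I_{r-1}(\gamma)-I_r(\gamma)}
=\bigl[(1+\gamma H_rH_r^*)^{-1}\bigr]_{rr}
=\sum_{i=1}^r\frac{|\langle v_i,e_r\rangle|^2}{1+\gamma\lambda_i}. \tag{4}
$$
The right side is nonincreasing in $\gamma$. As $\gamma\to\infty$ only the terms with $\lambda_i=0$ survive, and they sum to $b_r$. Taking logarithms and summing over $r$ shows that $I_R-I_m$ is nondecreasing, with limit
$$
L=-\sum_{r=m+1}^R\log b_r(K). \tag{5}
$$

This depends only on $K$, so we may replace $H$ by $Q$:
$$
L=\lim_{\gamma\to\infty}\log\frac{(1+\gamma)^T}{\det(1+\gamma Q_m^*Q_m)}=-\log\det(Q_m^*Q_m).
$$
The matrices $Q_m$ and $H_m$ have the same column space, so $L$ is finite exactly when $H_m$ has rank $T$. ∎

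### Part (b)

**Lemma.** If $u$ is uniform on the unit sphere of $\mathbb C^r$ and $V\subseteq\mathbb C^r$ is a fixed subspace of dimension $d\ge1$, then
$$
-\log\|P_Vu\|^2\overset d=\sum_{j=d}^{r-1}\xi_j/j .
$$

*Proof.* By invariance we may take $V=\mathbb C^d$ and $u=z/\|z\|$, with $z$ uniform in the unit ball. Put $s_j=|z_1|^2+\dots+|z_j|^2$. The area element of $z_j$ is $\frac12\,d(|z_j|^2)\,d\theta_j$, so $(s_1,\dots,s_r)$ has constant density on $0<s_1<\dots<s_r<1$.

Parametrize this region by $s_j=e^{-(x_j+\dots+x_r)}$ with $x\in(0,\infty)^r$. The Jacobian matrix is triangular, with absolute determinant $s_1\cdots s_r=\prod_j e^{-jx_j}$. So the $x_j$ are independent and $x_j\overset d=\xi_j/j$. Finally,
$$
-\log\|P_Vu\|^2=\log(s_r/s_d)=x_d+\dots+x_{r-1}. \qquad ∎
$$

We now descend through $r=R,R-1,\dots,m+1$. Suppose that $\dim K_r=r-T$ almost surely, which is true for $r=R$.

Let $U$ be a Haar unitary on $\mathbb C^r$, independent of $K$, and extend it to fix $e_{r+1},\dots,e_R$. For $s\ge r$ it preserves $\mathbb C^s$, so $(UK)\cap\mathbb C^s=UK_s$. Therefore
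$$
b_s(UK)=b_s(K)\quad(s>r),\qquad b_r(UK)=\|P_{K_r}U^*e_r\|^2 .
$$
The vector $U^*e_r$ is uniform on the unit sphere of $\mathbb C^r$ and independent of $K$. The lemma, with $d=r-T$, thus gives the conditional law of $b_r(UK)$ given $K$, and this law does not depend on $K$. Hence $b_r(UK)$ is independent of $(b_s(UK))_{s>r}$.

By hypothesis, $UK$ has the same law as $K$. So $b_r$ is independent of $(b_{r+1},\dots,b_R)$, and
$$
-\log b_r\overset d=\sum_{j=r-T}^{r-1}\frac{\xi_j}{j}. \tag{6}
$$
In particular $b_r>0$ almost surely, which means $K_r\not\subseteq e_r^\perp$. Then $K_{r-1}=K_r\cap e_r^\perp$ has dimension $r-1-T$, and the induction continues.

The terms of (5) are therefore independent, with laws (6). Setting $j=r-t$ gives the stated law of $L$. Since $L<\infty$ almost surely, $H_m$ has rank $T$ by (a). ∎

### Part (c)

Put $d=r-T$. For $j\ge1$ we have
$$
0\le\frac1j-\log\frac{j+1}j\le\frac1j-\frac1{j+1},
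\qquad
\frac1{j^2}\le\frac2j-\frac2{j+1}.
$$
Summing over $d\le j<r$ and using (6) gives
$$
0\le\mathbb E[-\log b_r]-\log\frac r{r-T}\le\frac1d,
\qquad
\operatorname{Var}(\log b_r)\le\frac2d .
$$

Now sum over $m<r\le R$. The ratios $r/(r-T)=\binom rT/\binom{r-1}T$ telescope, and the sum of the numbers $1/d$ is at most $\ell=1+\log R$. Hence
$$
D=L-\log\left[\binom RT\Big/\binom mT\right]
$$
has mean in $[0,\ell]$ and, by independence, variance at most $2\ell$. So $\mathbb ED^2\le\ell^2+2\ell\le(2+\log R)^2$, which is (1).

Along the given sequence,
$$
\mathbb E\sum_R(D/R)^2\le\sum_{R\ge1}\frac{(2+\log R)^2}{R^2}<\infty .
$$
Thus $D/R\to0$ almost surely, whatever the dependence between the matrices. By Stirling's formula, $\log\binom nk=n\,h(k/n)+O(\log(n+1))$ uniformly in $0\le k\le n$. This gives the stated limit. ∎

## 4. Proof of Theorem B

Let $X$ have law $\mu$. Let $W>0$ be independent of $X$, with $\mathbb P(W\le w)=w/(1+w)$. Put
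$$
Y=W/X,\qquad\text{with }Y=\infty\text{ when }X=0 .
$$
For $0<s<\infty$,
$$
\mathbb P(Y\le s)=\mathbb E\,\frac{sX}{1+sX}=-\Psi(-s).
$$
This function increases strictly and continuously from $0$ to $\alpha$, and it equals $1-\eta$ at $s=\gamma$. By the definition of $S$, its inverse is
$$
q(z)=\frac z{1-z}\,S(-z),\qquad 0<z<\alpha .
$$
So $q$ carries Lebesgue measure on $(0,\alpha)$ to the law of $Y$ restricted to $(0,\infty)$.

Let $0<s\le\infty$ and $p=\mathbb P(Y<s)$. Since $h(p)=\int_0^p\log\frac{1-z}z\,dz$,
$$
\mathbb E\Bigl[\log\frac\gamma Y\,;\,Y<s\Bigr]
=\int_0^p\log\frac\gamma{q(z)}\,dz
=f(p)+p\log\gamma, \tag{7}
$$
provided the expectation converges absolutely. In that case so does the integral defining $f(p)$, because $\log\frac{1-z}z$ is integrable on $(0,1)$.

**Take $s=\gamma$,** so that $p=1-\eta$. Write $\log^+=\max(\log,0)$. For every $a\ge0$,
$$
\mathbb E\log^+\frac aW=\int_0^a\mathbb P(W<w)\,\frac{dw}w=\log(1+a). \tag{8}
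$$
The left side of (7) is therefore $\mathbb E\log^+(\gamma X/W)=\mathbb E\log(1+\gamma X)$. This proves (2).

**Take $s=\infty$,** so that $p=\alpha$. The variables $W$ and $1/W$ have the same law. By (8) with $a=1$, $\log W$ is then integrable, and its mean is $0$. The left side of (7) is therefore
$$
\mathbb E[\log(\gamma X)-\log W\,;\,X>0]=\mathbb E[\log(\gamma X)\,;\,X>0].
$$
This proves (3). ∎

## 5. Immediate consequences

**Transmit antennas.** Applying Theorem A to $H^*$ gives the corresponding results for removing transmit antennas, including Corollary 2 of [1].

**Symmetry.** For $m=T$, the substitution $i=r-T$, $j=T+1-t$ turns (b) into
$$
L\overset d=\sum_{i=1}^{R-T}\sum_{j=1}^{T}\frac{\xi_{i,j}}{i+j-1}.
$$
The whole law is thus unchanged under $T\leftrightarrow R-T$. Remark 3 of [1] is this statement for the mean. For $R=4$ and $T=2$ the mean is $1+\frac12+\frac12+\frac13=\frac73$ nats, which is the 3.37 bits reported in [1].

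**The logarithmic moment.** Taking $\alpha=\gamma=1$ in (3) gives the Haagerup–Möller formula $\int\log x\,d\mu=-\int_0^1\log S(-z)\,dz$ whenever $\log x$ is $\mu$-integrable. It is an input in [1] and a by-product here.
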